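\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calF}{\mathscr{F}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calQ}{\mathscr{Q}}
\newcommand{\calR}{\mathscr{R}}
\newcommand{\calS}{\mathscr{S}}
\newcommand{\calV}{\mathscr{V}}
\newcommand{\calW}{\mathscr{W}}
\newcommand{\pl}{\triangleleft}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\PreLie}{PreLie}
\DeclareMathOperator{\PostLie}{PostLie}
\DeclareMathOperator{\ComTrias}{ComTrias}
\DeclareMathOperator{\Dias}{Dias}
\DeclareMathOperator{\Dend}{Dend}
\DeclareMathOperator{\BCact}{BCact}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
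\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Pre-Poisson algebras and self-dual distributive laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko and Griffin asked whether a distributive law, or a filtered distributive law, can make $\Perm\circ\PreLie$ a nontrivial self-dual Koszul operad. We answer this completely, over any field. There are exactly five distributive laws between $\Perm$ and $\PreLie$, exactly two of them are nontrivial and self-dual, and filtered distributive laws give no further operads. The self-dual examples come from a general construction of self-dual operads on $\calP\circ\calP^!$, which gives the Poisson operad for $\calP=\Com$ and also applies to commutative trialgebras and to operads of based cacti. We also extend Manin products to distributive laws of Leibniz type. The resulting product commutes with Koszul duality and has the Poisson operad as its unit.
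\end{abstract}
\maketitle

\section{Introduction}

The Poisson operad is assembled from the Koszul dual operads $\Com$ and $\Lie$ by a distributive law, the Leibniz rule. It is Koszul, it is its own Koszul dual, it is a Hopf operad, and in characteristic zero it deforms to the associative operad. Its odd version is formed by the homology of the pure braid groups. When braids are replaced by motions of unlinked circles, the theorem of Jensen, McCammond and Meier~\cite{JMM} shows that $\PreLie$ takes the place of $\Lie$. Dotsenko and Griffin~\cite{DG} made a based variant of this picture into an operad, the operad of based cacti, whose homology is $\Perm\circ\PreLie$ up to a shift of degrees. The two factors are once more Koszul dual, but the cactus operad is not built from them by a distributive law, since its inner factor is the operad of nonassociative permutative algebras. The paper~\cite{DG} ends with the question whether a distributive law or a filtered distributive law between $\Perm$ and $\PreLie$ can produce a nontrivial self-dual Koszul operad, and suggests that such operads should describe ``pre-Poisson'' and ``pre-associative'' algebras.

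We settle both halves of this question. The first has a positive answer. If $ab$ is a permutative product and $a\pl b$ is a pre-Lie product, then
\begin{equation}\label{eq:main}
(ab)\pl c=(a\pl c)b+a(b\pl c),\qquad a\pl(bc)=(a\pl b)c
\end{equation}
is a distributive law, and the resulting operad is a self-dual Koszul Hopf operad. There are five distributive laws in all, and just one other nontrivial law is self-dual (Theorems~\ref{thm:five} and~\ref{thm:classification}). The second half has a negative answer: after a change of generators, every filtered distributive law between $\Perm$ and $\PreLie$ becomes one of these five (Theorem~\ref{thm:rigid}). In the sense of~\cite{DG}, then, pre-Poisson algebras exist and have no pre-associative deformation.

The self-duality of~\eqref{eq:main} has the same cause as that of the Leibniz rule. In both cases, the operation dual to $\mu$ may be moved past an operation $\nu$ exactly when multiplication by $\mu$ commutes with multiplication by $\nu$, and commuting is a symmetric relation. Theorem~\ref{thm:double} turns this into a construction of self-dual operads on $\calP\circ\calP^!$. Theorem~\ref{thm:manin} shows that laws of Leibniz type can be multiplied, by taking the white product of the outer operads and the black product of the inner ones. Koszul duality exchanges the two Manin products, so it preserves this mixed product. Together these results give nontrivial self-dual Koszul operads on $\ComTrias\circ\PostLie$, on $\Dias\circ\Dend$, and on $\BCact_C\circ\BCact_C^!$ for every finite-dimensional augmented cocommutative coalgebra~$C$. Our results are algebraic, and we do not realise these operads topologically.

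Distributive laws were brought into Koszul duality by Markl~\cite{Markl}, who also found the nonsymmetric Poisson operad on $\As\circ\As$. The closest earlier classifications are those of Bremner and Markl~\cite{BM}, for laws among $\As$, $\Com$ and $\Lie$, and of Bremner and Dotsenko~\cite{BD}, who used computer algebra to treat inhomogeneous laws between $\Lie$ and $\Com$. Manin products of operads are due to Ginzburg and Kapranov~\cite{GK} and were developed by Vallette~\cite{Vallette}. For a commutative product, the first identity of~\eqref{eq:main} alone defines ComPreLie algebras, see~\cite{Laubie}. The pre-Poisson algebras of Aguiar~\cite{Aguiar} are a different notion, based on a Zinbiel product.

Section~\ref{sec:background} fixes notation and collects some facts about rooted trees. Section~\ref{sec:leibniz} contains the general theory of laws of Leibniz type. Distributive laws between $\Perm$ and $\PreLie$ are classified in Section~\ref{sec:laws}, and filtered ones in Section~\ref{sec:filtered}.

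\section{Operads, trees, distributive laws}\label{sec:background}

The ground field is arbitrary, and vector spaces are ungraded. Operads are generated by finitely many binary operations. Our general reference is~\cite{LV}.

\subsection{Quadratic operads}
Let $\calP=\calF(\calV)/(\calR)$ be quadratic, with $\calR\subset\calF(\calV)(3)$. We write $V=\calV(2)$ and $(\sigma\mu)(a,b)=\mu(b,a)$. The Koszul dual $\calP^!$ is generated by $\calV^\vee=\calV^*\otimes\sgn$. Its relations form the annihilator of $\calR$ under the pairing
\begin{equation}\label{eq:pairing}
\bigl\langle\xi(\eta(a_i,a_j),a_k),\,\mu(\nu(a_i,a_j),a_k)\bigr\rangle=\sgn(ijk)\langle\xi,\mu\rangle\langle\eta,\nu\rangle,
\end{equation}
in which monomials on different trees are orthogonal.

\begin{lemma}\label{lem:euler}
Put $p_n=\dim\calP(n)$. Then $\dim\calP^!(4)=p_4-10p_2p_3+15p_2^3$. If the generators carry an auxiliary grading and $\calR$ is homogeneous, the same formula holds for Hilbert polynomials.
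\end{lemma}
\begin{proof}
In arity $4$ the bar complex of $\calP$ has three terms, of dimensions $15p_2^3$, $10p_2p_3$ and $p_4$. Its homology at the first term is dual to $\calP^!(4)$. Its homology groups at the other two are the spaces of minimal relations and minimal generators of arity $4$, which vanish. Now take the Euler characteristic.
\end{proof}

\subsection{Permutative and pre-Lie algebras}
The operad $\Perm$ is generated by a product with $(ab)c=a(bc)=(ac)b$. A product of several factors thus depends only on the set of factors and on the first one, which we call the \emph{head}. The operad $\PreLie$ is generated by an operation $\pl$ for which $(a\pl b)\pl c-a\pl(b\pl c)$ is symmetric in $b$ and~$c$. The two operads are Koszul and dual to each other, with $a\pl b$ pairing to $1$ with $ab$ and to $0$ with~$ba$.

By~\cite{CL}, rooted trees form a basis of $\PreLie$. We write $x[y,z]$ for the root $x$ with two children, and $x[y[z]]$ for the chain. The product $T\pl T'$ is the sum of all ways to make the root of $T'$ a child of a vertex of~$T$. To substitute $p\pl q=p[q]$ for a vertex $z$, one puts $p$ in the place of $z$, makes $q$ a child of $p$, and sums over all distributions of the children of $z$ between $p$ and~$q$. Contracting the edge $pq$ in any term recovers the original tree, so this substitution is injective.

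Put $r(x,u)=x\pl u$ and $l(x,u)=u\pl x$, and write $\omega_u(x)=\omega(x,u)$. The pre-Lie identity gives two identities of operators,
\begin{gather}
r_vr_u-r_ur_v=r_{u\pl v-v\pl u},\label{eq:R1}\\
r_vl_u-l_ur_v+l_ul_v=l_{u\pl v}.\label{eq:R2}
\end{gather}
Define linear maps $\pi$, $\pi'$ of $\PreLie(2)$ by $\pi r=r$, $\pi' r=r-l$ and $\pi l=\pi' l=0$.

\begin{lemma}\label{lem:binary}
\leavevmode
\begin{enumerate}
\item The only associative operation in $\PreLie(2)$ is zero, and the only pre-Lie operations are the multiples of~$r$.
\item Let $M$ be a linear map of $\PreLie(2)$. If \eqref{eq:R1} and \eqref{eq:R2} remain true when $r,l$ are replaced by $Mr,Ml$ and the subscripts are left unchanged, then $M\in\{0,1,\pi,\pi'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the associator of $pr+ql$, the trees $a[b,c]$, $b[a,c]$, $c[a,b]$ have coefficients $p^2$, $0$, $-q^2$. This proves~(1).

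For (2), let $Mr=pr+ql$ and $Ml=p'r+q'l$, and apply both identities to~$x$. In~\eqref{eq:R1} the trees $x[u[v]]$, $u[x,v]$, $u[v[x]]$ give $p^2=p$, $pq=q$, $-q^2=q$. So $Mr$ is $0$, $r$ or $r-l$. In~\eqref{eq:R2} the trees $x[u,v]$, $u[x,v]$, $v[u[x]]$, $u[v[x]]$ give
\[
p'^2=0,\qquad pq'=q',\qquad qq'=0,\qquad q'(q'-q)=q'.
\]
So either $Ml=0$ or $M=1$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $t\in\PreLie(n)$ with $n\ge2$. If
$t\pl v=\sum_i c_i\,t(x_1,\ldots,x_i\pl v,\ldots,x_n)$
for some scalars $c_i$, then $t=0$.
\end{lemma}
\begin{proof}
Let $T$ be a tree with root $x_i$ and coefficient $t_T$ in $t$. The tree obtained by attaching $v$ to the root as a leaf gives $t_T=c_it_T$. The tree obtained by inserting $v$ between the root and all its children gives $0=c_it_T$.
\end{proof}

\subsection{Filtered distributive laws}\label{sec:def}
Let $\calA=\calF(\calV)/(\calR)$ and $\calB=\calF(\calW)/(\calS)$ be quadratic. As in~\cite{DG}, $\calW\bullet\calV$ is the span of the monomials of arity $3$ with outer operation in $\calW$ and inner operation in~$\calV$. Equivariant maps
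\[
s\colon\calR\to\calV\bullet\calW\oplus\calW\bullet\calW,\qquad
d\colon\calW\bullet\calV\to\calV\bullet\calW\oplus\calW\bullet\calW
\]
define an operad $\calE$ with generators $\calV\oplus\calW$ and relations $\calS$, $P=s(P)$ and $m=d(m)$, for $P\in\calR$ and $m\in\calW\bullet\calV$. We call $(s,d)$ a \emph{filtered distributive law} if
\[
\dim\calE(4)=\dim(\calA\circ\calB)(4).
\]
The definition in~\cite{DG} also asks that $\calE\to\calA$ split as a map of $\mathbb S$-modules. Our classification does not need this condition. If $s=0$ and $d$ takes values in $\calV\bullet\calW$, we speak of a \emph{distributive law}. The map $d=0$ is always one, the \emph{trivial} law.

\begin{theorem}[{\cite{Markl}; in any characteristic, \cite[\S5.1]{DG}}]\label{thm:markl}
If $d$ is a distributive law between Koszul operads $\calA$ and $\calB$, then $\calE$ is Koszul and is isomorphic to $\calA\circ\calB$ as an $\mathbb S$-module.
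\end{theorem}

Given a filtered distributive law, let $d_0$ be the $\calV\bullet\calW$-component of $d$, and let $\calE_0$ be the operad defined by $(0,d_0)$. Filtering $\calE$ by the number of generators from $\calW$ gives surjections $\calA\circ\calB\to\calE_0\to\operatorname{gr}\calE$. They are bijective in arity~$4$. Hence $d_0$ is a distributive law, which we call the \emph{leading law}, and lifts of a homogeneous basis of $(\calA\circ\calB)(4)$ form a basis of~$\calE(4)$.

\section{Laws of Leibniz type}\label{sec:leibniz}

\subsection{A self-dual criterion}
Write $V=\calV(2)$, $W=\calW(2)$ and $(\mu\otimes\omega)(a,c;b)=\mu(\omega(a,c),b)$.

\begin{definition}
The rule \emph{of Leibniz type} attached to a linear map $\theta\colon W\otimes V\to V\otimes W$ is
\begin{equation}\label{eq:leibniz}
\omega(\mu(a,b),c)=\theta(\omega\otimes\mu)(a,c;b)+\theta(\omega\otimes\sigma\mu)(b,c;a).
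\end{equation}
We denote the operad with relations $\calR$, $\calS$ and~\eqref{eq:leibniz} by $\calE(\calA,\calB,\theta)$.
\end{definition}

The rule is equivariant for every $\theta$.

\begin{proposition}\label{prop:dual}
We have $\calE(\calA,\calB,\theta)^!=\calE(\calB^!,\calA^!,\theta^*)$, where $\theta^*\colon V^*\otimes W^*\to W^*\otimes V^*$ is the transpose.
\end{proposition}
\begin{proof}
The mixed relations of either operad span half of the space of mixed monomials, so it suffices to check that they are orthogonal. Two relations whose left-hand sides lie on the same tree have no terms that pair nontrivially. Otherwise we may write the left-hand sides as $\omega(\mu(a,b),c)$ and $\xi(\eta(a,c),b)$, with $\xi\in V^*$ and $\eta\in W^*$. By~\eqref{eq:pairing}, the two relations pair to
\[
\pm\bigl(\langle\xi\otimes\eta,\theta(\omega\otimes\mu)\rangle-\langle\theta^*(\xi\otimes\eta),\omega\otimes\mu\rangle\bigr)=0.\qedhere
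\]
\end{proof}

Let $m\in\calF(\calV)(3)$. Rewrite $\omega(m(a_1,a_2,a_3),c)$ by~\eqref{eq:leibniz} for as long as possible, and keep the terms in which the operation from $W$ is applied to $(a_i,c)$. This defines
\[
D_i\colon W\otimes\calF(\calV)(3)\to\calF(\calV)(3)\otimes W.
\]
For $m=\mu(\nu(a_i,a_j),a_k)$ it applies $(1\otimes\theta)(\theta\otimes1)$ to $\omega\otimes\mu\otimes\nu$. For $m=\mu(a_i,\nu(a_j,a_k))$ it applies $\theta$ to $\omega\otimes\mu$. In both cases the underlying tree is unchanged.

Next, $\omega(\mu(a,b),\nu(c,e))$ can be rewritten starting with $\mu$ or with $\nu$. Keeping the terms in which the operation from $W$ is applied to $(a,c)$ defines two maps
\[
E,E'\colon W\otimes V\otimes V\to\calF(\calV)(3)\otimes W.
\]
Each takes values on a single tree, and is composed of two applications of $\theta$ and two applications of $\sigma$ to~$W$. The terms for the other three pairs of arguments are given by the same maps, with $\mu$ or $\nu$ replaced by its opposite.

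\begin{definition}
The map $\theta$ is \emph{admissible for $\calA$} if every $D_i$ sends $W\otimes\calR$ to $\calR\otimes W$, and $E-E'$ takes values in $\calR\otimes W$.
\end{definition}

This condition does not involve the relations of $\calB$.

\begin{theorem}\label{thm:criterion}
The rule~\eqref{eq:leibniz} is a distributive law between $\calA$ and $\calB$ if and only if $\theta$ is admissible for $\calA$ and $\theta^*$ is admissible for~$\calB^!$.
\end{theorem}
\begin{proof}
Grade the surjection $(\calA\circ\calB)(4)\to\calE(4)$ by the number $k$ of generators from~$\calW$. It is bijective for $k=0$ and $k=3$.

Let $k=1$. The only monomials to which the rule applies in two ways are those of the form $\omega(\mu(a,b),\nu(c,e))$. The only consequences of $\calR$ that need any rewriting are $\omega(P,c)$ with $P\in\calR$. Admissibility therefore says exactly that rewriting gives a well-defined map from this component of $\calE(4)$ to $\calA\circ\calB$. Such a map is inverse to the surjection. So bijectivity for $k=1$ is equivalent to admissibility of~$\theta$.

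Let $k=2$. By Lemma~\ref{lem:euler}, the dimension of this component of $\calE(4)$ differs by a number independent of $\theta$ from the dimension of the component of $\calE^!(4)$ with two generators from $\calW^\vee$. For $\theta=0$, these components have the dimensions of the corresponding components of $\calA\circ\calB$ and $\calB^!\circ\calA^!$. Hence, for any $\theta$, one has the expected dimension if and only if the other does. By Proposition~\ref{prop:dual} and the case $k=1$, this happens exactly when $\theta^*$ is admissible for~$\calB^!$.
\end{proof}

\subsection{Manin products}
The white product $\calA_1\mathbin\square\calA_2$ is the quadratic operad generated by $\calV_1\otimes\calV_2$ whose relations form the kernel of
\begin{equation}\label{eq:white}
\calF(\calV_1\otimes\calV_2)(3)\xrightarrow{\ \Phi\ }\calF(\calV_1)(3)\otimes\calF(\calV_2)(3)\to\calA_1(3)\otimes\calA_2(3),
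\end{equation}
where $\Phi$ duplicates the underlying tree. The black product is $\calB_1\mathbin\blacksquare\calB_2=(\calB_1^!\mathbin\square\calB_2^!)^!$. It is generated by $\calW_1\otimes\calW_2\otimes\sgn$.

\begin{theorem}\label{thm:manin}
For $j=1,2$, let $\theta_j$ be a distributive law of Leibniz type between $\calA_j$ and $\calB_j$, with operad $\calE_j$. Then $\theta_1\otimes\theta_2$ is a distributive law between $\calA_1\mathbin\square\calA_2$ and $\calB_1\mathbin\blacksquare\calB_2$. Its operad $\calE_1\boxtimes\calE_2$ satisfies
\[
(\calE_1\boxtimes\calE_2)^!=\calE_1^!\boxtimes\calE_2^!,
\]
and the Poisson operad is a unit for $\boxtimes$.
\end{theorem}
\begin{proof}
The maps $D_i$ preserve trees, so $\Phi$ intertwines the map $D_i$ of $\theta_1\otimes\theta_2$ with the tensor product of the maps $D_i$ of $\theta_1$ and $\theta_2$. The latter descend to $\calA_1(3)$ and $\calA_2(3)$. Hence $D_i$ preserves the kernel of~\eqref{eq:white}.

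The maps $E$ and $E'$ apply $\sigma$ to $W$ twice, so the twist by $\sgn$ does not affect them. Thus $\Phi E=E_1\otimes E_2$ and $\Phi E'=E'_1\otimes E'_2$, and these agree in $\calA_1(3)\otimes\calA_2(3)\otimes W$. So $\theta_1\otimes\theta_2$ is admissible for $\calA_1\mathbin\square\calA_2$.

The same argument shows that its transpose $\theta_1^*\otimes\theta_2^*$ is admissible for $\calB_1^!\mathbin\square\calB_2^!$. Theorem~\ref{thm:criterion} and Proposition~\ref{prop:dual} now give the first two claims. Finally, $\Com$ and $\Lie$ are the units of $\square$ and $\blacksquare$, and the map $\theta$ of the Leibniz rule is the flip of two one-dimensional spaces.
\end{proof}

\subsection{Poisson doubles}
Let $\calP=\calF(\calV)/(\calR)$. Suppose that $V=\bigoplus_{x\in X}V_x$ and $\sigma V_x=V_{\bar x}$, for an involution $x\mapsto\bar x$ of a set $X$ of \emph{types}. The generators of $\calP^!$ split accordingly into the spaces $W_x=V_x^*$. A binary relation $\to$ on $X$ defines a map $\theta$ by
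\begin{equation}\label{eq:flip}
\theta(\omega\otimes\mu)=\begin{cases}\mu\otimes\omega&\text{if }x\to y,\\0&\text{otherwise,}\end{cases}
\qquad\omega\in W_x,\ \mu\in V_y.
\end{equation}
The operations \emph{leading to $a_i$} in a monomial are $\mu$ and $\nu$ if it is written as $\mu(\nu(a_i,a_j),a_k)$, and $\mu$ alone if it is written as $\mu(a_i,\nu(a_j,a_k))$.

\begin{definition}
The relation $\to$ is \emph{compatible with $\calP$} if two conditions hold.
\begin{itemize}
\item[(i)] For all $x$ and $i$, the space $\calR$ is stable under the projection onto those monomials in which every operation leading to $a_i$ has a type $y$ with $x\to y$.
\item[(ii)] If $x\to y$ and $\bar x\to z$, then $\mu_b\nu_c=\nu_c\mu_b$ in $\calP$ for all $\mu\in V_y$ and $\nu\in V_z$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:double}
If a relation and its converse are both compatible with $\calP$, then they define distributive laws between $\calP$ and $\calP^!$, and the two operads are Koszul dual to each other. In particular, if $\calP$ is Koszul, every symmetric compatible relation makes $\calP\circ\calP^!$ a self-dual Koszul operad.
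\end{theorem}
\begin{proof}
For $\omega\in W_x$ we have $D_i(\omega\otimes m)=p(m)\otimes\omega$, where $p$ is the projection in~(i). On $W_x\otimes V_y\otimes V_z$ the maps $E$ and $E'$ vanish unless $x\to y$ and $\bar x\to z$. In that case they give $\mu_b\nu_e\,\omega(a,c)$ and $\nu_e\mu_b\,\omega(a,c)$. So compatibility implies admissibility. The transpose of~\eqref{eq:flip} is the map attached to the converse relation. The claims follow from Theorem~\ref{thm:criterion}, Proposition~\ref{prop:dual} and Theorem~\ref{thm:markl}.
\end{proof}

In the examples, $R$ is the type of an operation $a\star b$, and $L=\bar R$ is the type of its opposite.

\begin{example}
For $\Com$, a single type related to itself gives the Poisson operad. For $\As$, the relation $R\to L$, $L\to R$ gives Markl's nonsymmetric Poisson operad.
\end{example}

\begin{example}\label{ex:rooted}
Suppose that $V=V_R\oplus V_L$, and that $\calR$ is spanned by relations all of whose terms, written with operations from $V_R$, have the same leftmost argument. Take the single relation $R\to R$. The only nonzero projections in (i) select a leftmost argument, and (ii) is vacuous.

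For a finite-dimensional augmented cocommutative coalgebra $C$, the operad $\BCact_C$ has such a presentation, with $V_R=C$, and it is Koszul~\cite[\S6.4]{DG}. Hence $\BCact_C\circ\BCact_C^!$ is a self-dual Koszul operad for a nontrivial law.
\end{example}

\begin{example}
The operad $\ComTrias$ has a permutative product $\star$ and a commutative associative product $\bullet$, with $a\star(b\bullet c)=a\star(b\star c)$ and $a\bullet(b\star c)=(a\bullet b)\star c$. It is Koszul, with dual $\PostLie$, see~\cite[\S6.1]{DG}. Let $M=\bar M$ be the type of~$\bullet$. Take the symmetric relation joining $R$ to all three types and $M$ to itself.

Call an argument marked if no operation of type $L$ leads to it. The two sides of each relation have the same marked arguments. For $x=R$ the projection in (i) is the identity. For $x=M$ it asks that $a_i$ be marked, and for $x=L$ that $a_i$ be the only marked argument. So (i) holds. Condition (ii) asks that multiplications of type $R$ commute with all multiplications, and that those of type $M$ commute with each other. This is immediate from the relations. Thus $\ComTrias\circ\PostLie$ is a self-dual Koszul operad for a nontrivial law.
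\end{example}

\section{Distributive laws between $\Perm$ and $\PreLie$}\label{sec:laws}

From now on $\calA=\Perm$ and $\calB=\PreLie$, so that $W$ has the basis $r$, $l=\sigma r$. A basis of $\Perm\circ\PreLie$ is given by products of rooted trees, that is, by forests with a distinguished tree, the head.

\subsection{The five laws}
Let $\calQ_{\alpha\beta\gamma}$ be the operad defined by the rule
\begin{equation}\label{eq:five}
(ab)\pl c=\alpha\,(a\pl c)b+\beta\,a(b\pl c),\qquad a\pl(bc)=\gamma\,(a\pl b)c.
\end{equation}

\begin{theorem}\label{thm:five}
For $\alpha\beta\gamma\in\{000,100,110,101,111\}$, the rule~\eqref{eq:five} is a distributive law. These five operads are Koszul and pairwise nonisomorphic, and $\calQ_{\alpha\beta\gamma}^!\simeq\calQ_{\alpha\gamma\beta}$.
\end{theorem}
\begin{proof}
The rule is~\eqref{eq:flip} for the relation with $R\to R$ if $\alpha=1$, with $R\to L$ if $\beta=1$, and with $L\to R$ if $\gamma=1$. Passing to the converse exchanges $\beta$ and $\gamma$. Each set $\{y\mid x\to y\}$ is $\varnothing$, $\{R\}$ or $\{R,L\}$. So each projection in (i) is zero, the projection onto monomials with a given head, or the identity, and all of these preserve~$\calR$. Since $L\not\to L$, one of $y$, $z$ in (ii) is~$R$. Right multiplications in $\Perm$ commute with all multiplications, so (ii) holds. Theorems~\ref{thm:double} and~\ref{thm:markl} now give everything except nonisomorphism.

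Consider an isomorphism between two of these operads. Setting the product to zero maps each of them onto $\PreLie$. By Lemma~\ref{lem:binary}(1), the image of $ab$ has the form $p\,ab+q\,ba$, and the image of $\pl$ is a multiple of $\pl$ plus an element of~$V$. That multiple is nonzero, since the map is bijective in arity $2$. The image of $(ab)c$ is $p^2\,abc+pq\,bac+q(p+q)\,cab$. It is symmetric in $b$ and $c$, so $q=0$. Now apply the isomorphism to~\eqref{eq:five} and keep the terms containing $\pl$ once. The two triples of parameters must coincide.
\end{proof}

Only for $\calQ_{111}$, the operad of~\eqref{eq:main}, is the map $d\colon\calW\bullet\calV\to\calV\bullet\calW$ bijective. We call its algebras \emph{pre-Poisson}. They share one more property with Poisson algebras.

\begin{proposition}
The tensor product of two pre-Poisson algebras is pre-Poisson for the operations
\[
(a\otimes a')(b\otimes b')=ab\otimes a'b',\qquad
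(a\otimes a')\pl(b\otimes b')=(a\pl b)\otimes a'b'+ab\otimes(a'\pl b').
\]
Thus $\calQ_{111}$ is a Hopf operad.
\end{proposition}
\begin{proof}
The permutative relations are clear. A monomial $m$ in~\eqref{eq:main} acts on the tensor product as $m\otimes abc+abc\otimes m$, so~\eqref{eq:main} is inherited. Put $X=(a\pl b)c$, $Y=(a\pl c)b$ and $Z=a(b\pl c)$. Let $t$ be the associator of $\pl$. On the tensor product it acts as
\[
t\otimes abc+abc\otimes t+(Y+Z)\otimes X+X\otimes(Y+Z)-X\otimes Z-Z\otimes X.
\]
The terms with $Z$ cancel, and the rest is symmetric in $b$ and~$c$. The resulting coproduct is coassociative on generators, and the counit sends the product to $1$ and $\pl$ to $0$.
\end{proof}

\begin{example}
Let $\nabla$ be a flat torsion-free connection on a manifold, and $\eta$ a parallel $1$-form. Vector fields form a pre-Poisson algebra, with $ab=\eta(b)a$ and $a\pl b=\nabla_ba$.
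\end{example}

\begin{example}
We have $\Perm\mathbin\square\As=\Dias$ by~\cite{Vallette}, and this operad is Koszul with dual $\Dend$~\cite{LV}. By Theorem~\ref{thm:manin}, the product of $\calQ_{111}$ with the nonsymmetric Poisson operad is a self-dual Koszul operad on $\Dias\circ\Dend$, given by a nontrivial law.
\end{example}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Every distributive law between $\Perm$ and $\PreLie$ is one of the five laws of Theorem~\ref{thm:five}.
\end{theorem}
\begin{proof}
An arbitrary rule has the form
\begin{multline}\label{eq:general}
\omega(ab,c)=A\omega(a,c)\,b+b\,A'\omega(a,c)+B\omega(b,c)\,a+a\,B'\omega(b,c)\\+C\omega(a,b)\,c+c\,C'\omega(a,b)
\end{multline}
for six linear maps of $W$. Suppose that it is a distributive law. Then we may compare coefficients in $(\Perm\circ\PreLie)(4)$.

In the expansion of $\omega(a(bc),e)$, the terms where the operation from $W$ is applied to $(a,e)$ are $A\omega(a,e)\,bc+bc\,A'\omega(a,e)$. Symmetry in $b$ and $c$ gives $A'=0$.

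Next we apply \eqref{eq:R1} and \eqref{eq:R2} to a product $xy$. We keep only the terms with $x$ in the first factor and $y$ in the second, to which $C$ and $C'$ do not contribute. For $\omega_v\omega'_u(xy)$ these terms are
\begin{multline*}
(A\omega)_v(A\omega')_u(x)\cdot y+x\cdot(B'\omega)_v(B'\omega')_u(y)+(A\omega')_u(x)\cdot(B'\omega)_v(y)\\
+(A\omega)_v(x)\cdot(B'\omega')_u(y)+(B\omega)_v(x)\cdot(B\omega')_u(y).
\end{multline*}
The first two terms show that $A$ and $B'$ satisfy the hypothesis of Lemma~\ref{lem:binary}(2). Hence
\[
A,B'\in\{0,1,\pi,\pi'\}.
\]
The other three give equations in $W\otimes W$. From~\eqref{eq:R1} we get $Br\otimes Br=0$, so $Br=0$. In~\eqref{eq:R2}, the terms in which $x$ meets $v$ then give $Al\otimes B'l=0$, and those in which $x$ meets $u$ give $Al\otimes B'l+Bl\otimes Bl=0$. Hence $B=0$.

Write $\tilde M=\sigma M\sigma$. Applying~\eqref{eq:general} to $\sigma\omega$ gives
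\[
\omega(a,bc)=\tilde A\omega(a,b)\,c+b\,\tilde B'\omega(a,c)+C\sigma\omega(b,c)\,a+a\,C'\sigma\omega(b,c).
\]
A monomial of arity $4$ with one operation from $W$ is specified by that operation, its pair of arguments, and the head. We first compare
\begin{align*}
\omega((ab)c,e)&=A\omega(ab,e)\,c+ab\,B'\omega(c,e)+C\omega(ab,c)\,e+e\,C'\omega(ab,c),\\
\omega(a(bc),e)&=A\omega(a,e)\,bc+a\,B'\omega(bc,e)+C\omega(a,bc)\,e+e\,C'\omega(a,bc).
\end{align*}
After full expansion these are equal, and symmetric in $b$ and $c$. The pairs $(b,e)$ and $(c,e)$ in the first line, with head $a$, give
\begin{equation}\label{eq:c1}
B'A=B'.
\end{equation}
Compare the pair $(a,c)$ in the first line with the pairs $(a,b)$ and $(a,c)$ in the second. Taking as head first the operation itself and then $e$, we get
\begin{equation}\label{eq:c2}
AC=\tilde AC=0,\qquad AC'=\tilde AC'=\tilde B'C'.
\end{equation}
The pair $(b,c)$ with head $a$ gives
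\begin{equation}\label{eq:c3}
B'C=(C+C')B'+C'\sigma C.
\end{equation}

We then compare the two expansions
\begin{align*}
\omega(ab,ce)&=A\omega(a,ce)\,b+a\,B'\omega(b,ce)+C\omega(a,b)\,ce+ce\,C'\omega(a,b)\\
&=\tilde A\omega(ab,c)\,e+c\,\tilde B'\omega(ab,e)+C\sigma\omega(c,e)\,ab+ab\,C'\sigma\omega(c,e).
\end{align*}
The pair $(a,c)$ gives $\tilde AA=A\tilde A$, which excludes $A=\pi'$. The pair $(b,e)$ with head $a$ gives $\tilde B'B'=0$, which excludes $B'=1$ and $B'=\pi'$. With~\eqref{eq:c1}, this leaves
\[
(A,B')\in\{(0,0),\ (\pi,0),\ (\pi,\pi),\ (1,0),\ (1,\pi)\}.
\]
The pair $(a,b)$, with head first the operation itself and then $c$, gives
\begin{equation}\label{eq:c4}
C=C\tilde A,\qquad C'=C'\tilde A+(C+C')\tilde B'.
\end{equation}

It remains to show that $C=C'=0$. For $A=0$ this is~\eqref{eq:c4}. Otherwise $\ker A\cap\ker\tilde A=0$, so $C=0$ by~\eqref{eq:c2}. For $A=\pi$ the images of $A$ and $\tilde A$ meet in zero, so~\eqref{eq:c2} also gives $C'=0$. For $(A,B')=(1,0)$ it gives $C'=0$ directly. For $(A,B')=(1,\pi)$, equations \eqref{eq:c3} and \eqref{eq:c4} give $C'\pi=C'\tilde\pi=0$, and $\pi+\tilde\pi=1$.

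The five pairs $(A,B')$ now give the laws $000$, $100$, $110$, $101$ and $111$, in this order.
\end{proof}

\section{Filtered distributive laws between $\Perm$ and $\PreLie$}\label{sec:filtered}

Let $\calE$ be defined by a filtered distributive law between $\Perm$ and $\PreLie$. By Theorem~\ref{thm:classification}, its leading law is one of the five, so in $\calE$ we have
\begin{equation}\label{eq:lower}
\begin{aligned}
(xy)\pl u&=\alpha\,(x\pl u)y+\beta\,x(y\pl u)+\rho(x,y,u),\\
u\pl(xy)&=\gamma\,(u\pl x)y+\lambda(x,y,u)
\end{aligned}
\end{equation}
for some $\rho,\lambda\in\PreLie(3)$. By Section~\ref{sec:def}, products of rooted trees representing distinct basis elements of $(\Perm\circ\PreLie)(4)$ are linearly independent in $\calE$. This justifies all the comparisons of coefficients below.

We may replace the product $xy$ by $xy+\mu(x,y)$ with $\mu\in W$. We call this a \emph{shift}. It gives another filtered distributive law with the same operad and the same leading law, and it adds $u\pl\mu(x,y)-\gamma\mu(u\pl x,y)$ to~$\lambda$.

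\subsection{The mixed relations}

\begin{proposition}\label{prop:mixed}
After a shift, $\rho=\lambda=0$.
\end{proposition}
\begin{proof}
Apply~\eqref{eq:R2} to $xy$, rewrite by~\eqref{eq:lower}, and keep the terms with no permutative product. This gives
\begin{multline}\label{eq:cocycle}
\lambda(x,y,u)\pl v-\lambda(x,y,u\pl v)-\alpha\lambda(x\pl v,y,u)-\beta\lambda(x,y\pl v,u)\\
+\gamma\lambda(v\pl x,y,u)+\gamma\rho(u\pl x,y,v)=u\pl(\rho-\lambda)(x,y,v).
\end{multline}

\emph{The case $\gamma=0$.} A shift removes $u[x[y]]$ and $u[y[x]]$ from $\lambda$. The tree $u[x,v[y]]$ arises in~\eqref{eq:cocycle} only from $u[x,y]$, through the second term. So $u[x,y]$ does not occur in $\lambda$ either. Now no tree on the left of~\eqref{eq:cocycle} has root $u$, and every tree on the right does. Both sides vanish. Hence $\rho=\lambda$, and $\lambda=0$ by Lemma~\ref{lem:root}.

\emph{The case $\gamma=1$.} Here $\alpha=1$. The shifts by $x\pl y$ and $y\pl x$ add to $\lambda$ the elements $-u[x,y]$ and $u[y[x]]-y[u[x]]$. So we may assume that
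\[
\lambda(x,y,u)=q\,u[x[y]]+h\,u[y[x]]+f\,y[x,u]+g\,y[x[u]]+\lambda^x,
\]
where $q,h,f,g$ are scalars and the superscript denotes the part with root~$x$. On the left of~\eqref{eq:cocycle}, the part with root $u$ is $\rho^x(u\pl x,y,v)+u\pl K$, where
\begin{multline*}
K=q\bigl((1-\beta)\,x[y[v]]-x[v[y]]+v[x,y]\bigr)\\+h\bigl((1-\beta)(y[x,v]+y[v[x]])-v[y[x]]\bigr).
\end{multline*}
Every tree of $\rho^x$ contributes a tree in which $x$ is a leaf and the root $u$ has at least two children. Nothing can cancel it. Hence $\rho^x=0$ and
\[
\rho(x,y,v)=\lambda(x,y,v)+K.
\]
The part of $\rho(x,y,v)$ with root $v$ is therefore $q(v[x[y]]+v[x,y])$. The tree $v[u[x[y]]]$ then has coefficient $q$ on the left of~\eqref{eq:cocycle}. So $q=0$, and consequently $\lambda^x=\rho^x=0$.

The trees $y[x,u,v]$, $y[x,v[u]]$ and $y[v[x,u]]$ have coefficients $(1-\beta)f$, $-\beta f$ and $g-\beta f$ on the left of~\eqref{eq:cocycle}. Hence $f=g=0$, and $\rho=h(1-\beta)(y[x,u]+y[u[x]])$. The part of~\eqref{eq:cocycle} with root $y$ now reads $\rho(u\pl x,y,v)=0$. We are left with
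\[
\rho=0,\qquad\lambda(x,y,u)=h\,u\pl(y\pl x),\qquad h(1-\beta)=0.
\]

It remains to show that $h=0$ when $\beta=1$. Write $\equiv$ for equality modulo $\PreLie(4)$. From~\eqref{eq:lower},
\begin{align*}
u\pl(x(yz))&\equiv(u\pl x)(yz)+h\,u[y[x]]\cdot z+h\,u[y]\cdot z[x],\\
u\pl((xy)z)&\equiv((u\pl x)y)z+h\,u[y[x]]\cdot z+h\,u[z[x]]\cdot y.
\end{align*}
Let $t$ be the $\calV\bullet\calW$-component of $s(x(yz)-(xy)z)$. Subtracting, we obtain
\[
u\pl t(x,y,z)-t(u\pl x,y,z)\equiv h\bigl(u[y]\cdot z[x]-u[z[x]]\cdot y\bigr).
\]
Monomials whose head has root $y$ or $z$ can occur here only in $t(u\pl x,y,z)$. So the head of every monomial of $t$ has root~$x$. Then $x$ is a child of $u$ in every term on the left, and in neither term on the right. Hence $h=0$.
\end{proof}

\subsection{The permutative relations}

\begin{theorem}\label{thm:rigid}
Every filtered distributive law between $\Perm$ and $\PreLie$ has, after a shift, the same relations as its leading law. In particular, its operad is isomorphic to one of the five operads of Theorem~\ref{thm:five}.
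\end{theorem}
\begin{proof}
By Proposition~\ref{prop:mixed} we may assume that~\eqref{eq:five} holds in $\calE$. Let $P$ be $x(yz)-(xy)z$ or $(xy)z-(xz)y$. In $\calE$ we have $P=t+t'$ with $t\in\calV\bullet\calW$ and $t'\in\PreLie(3)$. We must show that $t=t'=0$.

Since $\alpha^2=\alpha$ and $\alpha\beta=\beta^2=\beta$, the rule~\eqref{eq:five} alone gives
\begin{equation}\label{eq:deriv}
P(x,y,z)\pl u=\alpha P(x\pl u,y,z)+\beta P(x,y\pl u,z)+\beta P(x,y,z\pl u).
\end{equation}
The rule preserves the number of permutative products, so $t$ and $t'$ satisfy~\eqref{eq:deriv} separately. By Lemma~\ref{lem:root}, $t'=0$.

\emph{The case $\alpha=\beta=1$.} Each monomial of $t$ contains exactly one edge $p[q]$. The monomial obtained by replacing this edge with $p[u[q]]$ occurs on the right of~\eqref{eq:deriv} with the same coefficient, and does not occur on the left. So $t=0$.

\emph{The case $\alpha=1$, $\beta=0$.} On the left of~\eqref{eq:deriv} for $t$, the letter $u$ is attached as a leaf to each vertex of the head. On the right it is attached only to~$x$. So the head of every monomial of $t$ is the single vertex $x$, and
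\begin{equation}\label{eq:nu}
x(yz)=(xy)z+x\,\nu(y,z),\qquad(xy)z=(xz)y+x\,\nu'(y,z)
\end{equation}
for some $\nu,\nu'\in W$. Expanding $x(y(zw))$ in two ways by the first relation gives
\[
x\,\nu(y,zw)=(x\,\nu(y,z))w+x\,\nu(yz,w)+x\,\nu(y,\nu(z,w)).
\]
In the notation of~\eqref{eq:general}, we have $\nu(yz,w)=A\nu(y,w)\,z$ and $\nu(y,zw)=\tilde A\nu(y,z)\,w$. Substitute these and use the first relation again. The terms with two products give $A\nu=0$ and $\tilde A\nu=\nu$. What remains is
\[
x\,\nu(\nu(y,z),w)=x\,\nu(y,\nu(z,w)).
\]
So $\nu=0$ by Lemma~\ref{lem:binary}(1), and the product is associative. Using the second relation of~\eqref{eq:nu} to move $w$ past $yz$ in $xyzw$, in one step and in two steps, gives
\[
x\,A\nu'(y,w)\,z=x\,\nu'(y,w)\,z+xy\,\nu'(z,w).
\]
The last term shows that $\nu'=0$.

\emph{The case $\alpha=\beta=\gamma=0$.} The relations of $\calE$ are $\calS$, $\calW\bullet\calV$ and $P-s(P)$, where now $s\colon\calR\to\calV\bullet\calW$. Hence $\calE^!$ is generated by a permutative product and a pre-Lie product, and its remaining relations are $\xi+s^*\xi$ for $\xi\in\calV^\vee\bullet\calW^\vee$. Here $s^*\xi$ lies in $\calR^*=\PreLie(3)$.

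We have $\dim\calE(2)=4$ and $\dim\calE(3)=24$, so $\dim\calE^!(4)=\dim\calE(4)$ by Lemma~\ref{lem:euler}. Thus $\calE^!$ is also given by a filtered distributive law between $\Perm$ and $\PreLie$, with trivial leading law. By Proposition~\ref{prop:mixed}, there is $\mu\in\PreLie(2)$ such that
\[
\omega(xy,u)=\omega(\mu(x,y),u)\quad\text{in }\calE^!\text{, for all }\omega\in\PreLie(2).
\]
Applying $u\pl-$ to the relation $(xy)z=x(yz)$ of $\calE^!$ shows that $\mu$ is associative. So $\mu=0$ by Lemma~\ref{lem:binary}(1). Therefore $s^*=0$, and $s=0$.
\end{proof}

Theorems~\ref{thm:five} and~\ref{thm:rigid} together give the full answer to the question of~\cite{DG}.

\begin{corollary}
Over any field, distributive laws and filtered distributive laws between $\Perm$ and $\PreLie$ produce exactly three self-dual operads up to isomorphism: the trivial operad $\calQ_{000}$, the operad $\calQ_{100}$, and the pre-Poisson operad $\calQ_{111}$. All three are Koszul.
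\end{corollary}

\end{document}
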